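\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\w}{\varpi}
\newcommand{\vp}{\varphi}
\newcommand{\we}{\wedge}
\newcommand{\PB}{\{\cdot\,,\cdot\}}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Span}{span}

\newtheorem{prp}{Proposition}[section]
\newtheorem{lma}[prp]{Lemma}
\newtheorem{cor}[prp]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prp]{Remark}

\begin{document}

\title[Formal deformations of Poisson structures: a short proof]
{A short proof of the classification of formal deformations of Poisson
structures in low dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A weight homogeneous polynomial in three variables with an isolated
singularity defines a Poisson structure, whose formal deformations were
classified by A.~Pichereau. We give a short proof of this classification,
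including the uniqueness of the normal form in the generic case and the
version for deformations of finite order. No computation of Poisson
cohomology is assumed. Apart from the calculus of differential forms, the
only external input is the exactness of a Koszul complex.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Poisson bracket encodes the equations of a classical mechanical system,
and it is the first-order term of any quantization of that system. By a
theorem of M.~Kontsevich \cite{K}, the quantizations of a Poisson manifold
are parametrized, up to equivalence, by the formal deformations of its
bracket. In \cite{P}, A.~Pichereau determined these deformations for a large
family of singular brackets in dimension three. The purpose of this paper is
to give a short and self-contained proof of that result.

Let $\F$ be a field of characteristic zero and $(\A,\pi_0)$ a Poisson algebra
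over $\F$. A \emph{formal deformation} of $\pi_0$ is a series
$\pi=\pi_0+\pi_1\nu+\pi_2\nu^2+\cdots$ of skew-symmetric biderivations of
$\A$ which satisfies the Jacobi identity on $\A[[\nu]]$. Two deformations are
\emph{equivalent} if one is carried to the other by an $\F[[\nu]]$-algebra
automorphism of $\A[[\nu]]$ congruent to the identity modulo $\nu$. The same
definitions over $\F[\nu]/(\nu^{m+1})$ give the \emph{$m$-th order
deformations} and their equivalence. For a given family of deformations, two
questions arise:
\begin{enumerate}
\item[$(Q_1)$] Existence: does the family meet every equivalence class?
\item[$(Q_2)$] Uniqueness: does it meet each class only once?
\end{enumerate}
In Section \ref{sec:general}, we reduce both questions to linear algebra, for
an arbitrary Poisson algebra. This recovers the general criterion
\cite[Proposition 1.1]{P}.

In Section \ref{sec:dim3}, we take $\A=\F[x,y,z]$, with the bracket
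\[
\{x,y\}_\vp=\frac{\partial\vp}{\partial z},\qquad
\{y,z\}_\vp=\frac{\partial\vp}{\partial x},\qquad
\{z,x\}_\vp=\frac{\partial\vp}{\partial y}.
\]
The variables have positive integer weights $\w_1,\w_2,\w_3$, with sum
$|\w|$, and $\vp\in\A$ is homogeneous of weight $N=\w(\vp)$. We assume that
$\vp$ has an \emph{isolated singularity}: the ideal $J$ generated by its
partial derivatives has finite codimension $\mu\geq1$. We fix weight
homogeneous polynomials $u_0=1,u_1,\dots,u_{\mu-1}$ inducing a basis of
$\A/J$. Put $\E_\vp=\{0,\dots,\mu-1\}$ if $N=|\w|$, and
$\E_\vp=\{1,\dots,\mu-1\}$ otherwise, and let
\[
U=\Span_\F\{\vp^lu_i\mid l\geq0,\ i\in\E_\vp\},\qquad
V=\Span_\F\{u_1,\dots,u_{\mu-1}\}.
\]
The main theorem of \cite{P} (Propositions 1.2 and 3.3 there) can be stated
as follows. Its detailed form is Proposition \ref{prp:main} below.

\begin{prp}[Pichereau]\label{prp:intro}
For all $\chi\in1+\nu U[[\nu]]$ and $\psi\in\vp+\nu V[[\nu]]$, the bracket
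$\chi\PB_\psi$ is a formal deformation of $\PB_\vp$. Every formal deformation
of $\PB_\vp$ is equivalent to one of these, and if $N\neq|\w|$, it determines
the pair $(\chi,\psi)$. The same holds modulo $\nu^{m+1}$, for every
$m\geq1$.
\end{prp}

We know of two earlier proofs: the original one, and the one in \cite{PL},
which constructs a quasi-isomorphism of $L_\infty$-algebras. Both take as
input the Poisson cohomology of $\PB_\vp$, computed in \cite{PC}. The present
proof is shorter for three reasons.
\begin{enumerate}
\item The cohomological input is replaced by one lemma on differential forms
(Lemma \ref{lma:forms}), in which the same induction handles forms of degree
one, two and three. From it we read off $H^1$ and $H^2$ together, directly in
the basis that is needed (Proposition \ref{prp:linear}).
\item Uniqueness is proved by correcting the equivalence itself, one order at
a time. This single induction replaces \cite[Lemmas 2.1, 2.3, 2.5 and
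Propositions 2.6, 2.7]{P}, and the cohomology of the deformed bracket does not
appear.
\item We start from the factorized form $\chi\PB_\psi$, for which the Jacobi
identity is immediate. This form is due to Pichereau
\cite[Proposition 3.6]{P}, who derives it after the classification. Using it
first removes all computations of Schouten brackets.
\end{enumerate}
The origins of the other ingredients are given in Section \ref{sec:final}.
We also recover the results of \cite{P} on extendibility and Casimirs
(Corollary \ref{cor:properties}) and on the surface $\{\vp=0\}$
(Proposition \ref{prp:surface}).

\section{A criterion for a system of representatives}\label{sec:general}

In this section, $(\A,\pi_0)$ is any Poisson algebra over $\F$. We fix the
notation and then treat $(Q_1)$ and $(Q_2)$ by one induction each.

\subsection{Preliminaries}

Let $Z^2$ be the space of skew-symmetric biderivations $P$ such that
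$\pi_0+\nu P$ satisfies the Jacobi identity modulo $\nu^2$. For a derivation
$X$ of $\A$, put
\[
(L_X\pi_0)(f,g)=X\bigl(\pi_0(f,g)\bigr)-\pi_0(Xf,g)-\pi_0(f,Xg).
\]
These biderivations form a subspace $B^2$ of $Z^2$. The derivations
$\pi_0(h,\cdot)$, with $h\in\A$, are called \emph{Hamiltonian}. The Poisson
cohomology space $H^2$ is $Z^2/B^2$, and $H^1=0$ means that every $X$ with
$L_X\pi_0=0$ is Hamiltonian.

For $n\geq1$, let $G_n$ be the group of $\F[[\nu]]$-algebra automorphisms of
$\A[[\nu]]$ which are the identity modulo $\nu^n$. The equivalence classes of
deformations are the orbits of $G_1$, acting by
$(\Phi\cdot\pi)(f,g)=\Phi\bigl(\pi(\Phi^{-1}f,\Phi^{-1}g)\bigr)$. We use three
elementary facts.
\begin{enumerate}
\item[(F1)] If two deformations $\pi,\pi'$ agree modulo $\nu^n$, then
$\pi_n-\pi'_n\in Z^2$. To see this, subtract the coefficients of $\nu^n$ in
their Jacobi identities.
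\item[(F2)] Let $\Phi\in G_n$ and write $\Phi\equiv\id+\nu^nX$ modulo
$\nu^{n+1}$. Expanding $\Phi(fg)=\Phi(f)\Phi(g)$ and the definition of the
action shows that $X$ is a derivation and that
\[
\Phi\cdot\pi\equiv\pi+\nu^nL_X\pi_0\pmod{\nu^{n+1}}.
\]
\item[(F3)] If $\xi$ is an $\F[[\nu]]$-linear derivation of an
$\F[[\nu]]$-bilinear operation on $\A[[\nu]]$, and $\xi\equiv0$ modulo $\nu$,
then $e^\xi$ preserves this operation, by the Leibniz formula.
\end{enumerate}

\subsection{Existence and uniqueness of representatives}

\begin{prp}\label{prp:criterion}
Let $W$ be a vector space and $\lambda:W\to Z^2$ a linear map. Suppose that a
formal deformation $\pi^a$ of $\pi_0$ is given for each sequence
$a=(a_n)_{n\geq1}$ in $W$, and that $\pi^a_n-\lambda(a_n)$ depends only on
$a_1,\dots,a_{n-1}$, for every $n\geq1$.
\begin{enumerate}
\item[(a)] If $Z^2=\lambda(W)+B^2$, then every formal deformation of $\pi_0$
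is equivalent to some $\pi^a$.
\item[(b)] Suppose that $L_X\pi_0=\lambda(w)$ always implies that $w=0$ and
that $X$ is Hamiltonian. If $\pi^a$ and $\pi^b$ are equivalent, then $a=b$.
\item[(c)] Both statements hold for $m$-th order deformations, the conclusion
of \emph{(b)} being that $a_n=b_n$ for $n\leq m$.
\end{enumerate}
\end{prp}

\begin{proof}
(a) Let $\pi$ be a deformation. Suppose that $\Phi\in G_1$ and $a$ satisfy
$\Phi\cdot\pi\equiv\pi^a$ modulo $\nu^n$; for $n=1$, take $\Phi=\id$ and
$a=0$. By (F1) and the hypothesis,
\[
(\Phi\cdot\pi)_n-\pi^a_n=\lambda(w)-L_X\pi_0
\]
for some $w$ and $X$. Replace $\Phi$ by $e^{\nu^nX}\Phi$ and $a_n$ by $a_n+w$.
By (F2), the congruence now holds modulo $\nu^{n+1}$. This step changes
neither $\Phi$ modulo $\nu^n$ nor the other terms of $a$. The process
therefore converges $\nu$-adically, and $\Phi\cdot\pi=\pi^a$ in the limit.

(b) Suppose that $a_j=b_j$ for $j<n$, and that $\Phi\cdot\pi^a=\pi^b$ for some
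$\Phi\in G_n$; for $n=1$, this is the assumption. With $X$ as in (F2),
\[
L_X\pi_0=\pi^b_n-\pi^a_n=\lambda(b_n-a_n).
\]
Hence $a_n=b_n$ and $X=\pi_0(h,\cdot)$ for some $h\in\A$. The map
$\xi=\nu^n\pi^a(h,\cdot)$ is a derivation of the product and, by the Jacobi
identity, of $\pi^a$. By (F3), $\Phi e^{-\xi}$ still carries $\pi^a$ to
$\pi^b$. It lies in $G_{n+1}$, so the induction continues.

(c) Work modulo $\nu^{m+1}$ and stop both inductions after the step $n=m$.
\end{proof}

\begin{rem}
If $W$ is a complement of $B^2$ in $Z^2$ and $\lambda$ is the inclusion, the
hypothesis of (a) holds, and that of (b) says that $H^1=0$. This gives
\cite[Proposition 1.1]{P}.
\end{rem}

\section{Deformations in dimension three and on singular surfaces}
\label{sec:dim3}

From now on, $\A=\F[x,y,z]$ and $\pi_0=\PB_\vp$, with the hypotheses and
notation of the introduction. We verify the conditions of Proposition
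\ref{prp:criterion} using differential forms.

\subsection{Poisson structures as differential forms}

Let $\Omega^p$ be the space of polynomial $p$-forms, with $\Omega^{-1}=0$, and
let $\omega=dx\we dy\we dz$. We give $dx,dy,dz$ the weights of $x,y,z$, so that
$d$ preserves weights. Let $\iota$ be the contraction with the Euler derivation
$E=\w_1x\partial_x+\w_2y\partial_y+\w_3z\partial_z$. Cartan's formula reads
\begin{equation}\label{eq:cartan}
d\iota\beta+\iota d\beta=k\beta\qquad\text{for $\beta$ of weight $k$}.
\end{equation}
In particular, closed $p$-forms are exact for $p\geq1$. Since $E\vp=N\vp$ and
$N>0$, we have $\vp\in J$. Applying $\iota$ to $d\vp\we\alpha$ gives
\begin{equation}\label{eq:euler}
d\vp\we\alpha=0\quad\Longrightarrow\quad d\vp\we\iota\alpha=N\vp\,\alpha.
\end{equation}

We need one standard result of commutative algebra \cite[Theorem 16.8]{M}:
\emph{if a proper ideal of a Noetherian ring is generated by $n$ elements and
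contains a regular sequence of length $n$, then the Koszul homology of these
generators vanishes in positive degrees}. The ideal $J$ is graded and of finite
codimension, so it contains the regular sequence $x^r,y^r,z^r$ for large $r$.
The Koszul complex of the partial derivatives of $\vp$ is
$(\Omega^{3-\bullet},d\vp\we\cdot)$. We obtain de Rham's division lemma:
\begin{equation}\label{eq:division}
\alpha\in\Omega^p,\quad p\leq2,\quad d\vp\we\alpha=0
\quad\Longrightarrow\quad\alpha\in d\vp\we\Omega^{p-1}.
\end{equation}
In top degree, $d\vp\we\Omega^2=J\omega$.

We identify a skew-symmetric biderivation $\pi$ with the $1$-form
\[
\alpha=\pi(y,z)\,dx+\pi(z,x)\,dy+\pi(x,y)\,dz,
\]
so that $\pi(f,g)\,\omega=df\we dg\we\alpha$ and $\pi_0=d\vp$. The left-hand
side of the Jacobi identity is a skew-symmetric triderivation, hence is
determined by its value on $(x,y,z)$. Summing
$\pi(\pi(x,y),z)\,\omega=d\bigl(\pi(x,y)\,dz\bigr)\we\alpha$ cyclically, we see
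that the Jacobi identity amounts to
\begin{equation}\label{eq:jacobi}
\alpha\we d\alpha=0.
\end{equation}
This holds equally with coefficients in $\A[[\nu]]$. In particular,
\[
Z^2=\{\alpha\in\Omega^1\mid d\vp\we d\alpha=0\}.
\]

For a derivation $X$, let $\widehat X\in\Omega^2$ be the contraction of
$\omega$ with $X$. Every $2$-form arises from exactly one $X$, and
\[
df\we\widehat X=(Xf)\,\omega,\qquad d\widehat X=\Div(X)\,\omega.
\]
Thus $X=\pi_0(h,\cdot)$ if and only if $\widehat X=d\vp\we dh$. Finally, taking
the Lie derivative along $X$ of $\pi_0(f,g)\,\omega=df\we dg\we d\vp$ gives
\begin{equation}\label{eq:lie}
L_X\pi_0=d(X\vp)-\Div(X)\,d\vp.
\end{equation}

\subsection{The first-order deformations of $\PB_\vp$}

Consider the graded spaces
\[
C^p=\{\alpha\in\Omega^p\mid d\alpha=0,\ d\vp\we\alpha=0\},\qquad
M=\Span_\F\{\vp^lu_i\mid l\geq0,\ 0\leq i<\mu\}.
\]
Notice that $C^3=\Omega^3$.

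\begin{lma}\label{lma:forms}
The polynomials $\vp^lu_i$ are linearly independent, and
\[
C^1=\F[\vp]\,d\vp,\qquad C^2=d\vp\we d\A,\qquad
C^3=M\omega\oplus(d\vp\we d\Omega^1).
\]
\end{lma}

\begin{proof}
Call the right-hand sides $R^1,R^2,R^3$, leaving aside for the moment the
directness of the sum. We have
$d\vp\we d\Omega^{p-2}\subseteq R^p\subseteq C^p$. Also
$\vp R^p\subseteq R^p$, because $\vp\,d\vp\we d\gamma=d\vp\we d(\vp\gamma)$.

We show by induction on the weight that every homogeneous $\alpha\in C^p$ lies
in $R^p$. If $p=3$, we first subtract a combination of the $u_i\omega$ of the
same weight, so that $\alpha\in J\omega$. Using \eqref{eq:division} if
$p\leq2$, we can in all cases write $\alpha=d\vp\we\beta$, where $\beta$ is
homogeneous of weight $k$ smaller than that of $\alpha$. If $k\leq0$, then
$\beta=0$, or $p=1$ and $\beta$ is a constant, so $\alpha\in R^p$. Let $k>0$.
Since $d\vp\we d\beta=-d\alpha=0$, the form $d\beta$ lies in $C^p$, hence in
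$R^p$ by induction. By \eqref{eq:cartan} and \eqref{eq:euler},
\[
k\alpha=d\vp\we(\iota d\beta+d\iota\beta)
=N\vp\,d\beta+d\vp\we d\iota\beta\in R^p.
\]

It remains to show that the forms $\vp^lu_i\omega$ are independent modulo the
graded space $D=d\vp\we d\Omega^1$. We claim that $\vp\alpha\in D$ implies
$\alpha\in D$, for $\alpha\in\Omega^3$. We may take $\alpha$ homogeneous, of
weight $k>0$. By \eqref{eq:euler}, we have
$d\vp\we\iota\alpha=N\vp\alpha=d\vp\we d\gamma$ for some $\gamma\in\Omega^1$.
By \eqref{eq:division}, $\iota\alpha=d\gamma+d\vp\we\eta$ for some
$\eta\in\Omega^1$. Hence $k\alpha=d\iota\alpha=-d\vp\we d\eta\in D$, as
claimed.

Now suppose that $\sum c_{l,i}\vp^lu_i\omega\in D$, with constants $c_{l,i}$
not all zero. By the claim, we may divide by a power of $\vp$ and assume that
some $c_{0,i}$ is non-zero. As $\vp\in J$ and $D\subseteq J\omega$, we get
$\sum c_{0,i}u_i\in J$, contrary to the choice of the $u_i$.
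\end{proof}

By \eqref{eq:division}, a derivation $Y$ satisfies $Y\vp=0$ exactly when
$\widehat Y\in d\vp\we\Omega^1$. The corresponding forms
$\Div(Y)\,\omega=d\widehat Y$ therefore make up $d\vp\we d\Omega^1$, and the
last equality of the lemma becomes
\begin{equation}\label{eq:split}
\A=M\oplus\{\Div Y\mid Y\vp=0\},\qquad\text{where}\quad
M=U\oplus(N-|\w|)\,\F[\vp]
\end{equation}
by the definition of $\E_\vp$.

\begin{prp}\label{prp:linear}
Define $\lambda:U\times V\to Z^2$ by $\lambda(u,v)=u\,d\vp+dv$.
\begin{enumerate}
\item[(a)] We have $Z^2=\lambda(U\times V)+B^2$.
\item[(b)] If $L_X\pi_0=\lambda(u,v)$, then $u=v=0$. If moreover $N\neq|\w|$,
then $X$ is Hamiltonian.
\end{enumerate}
In particular, $H^2\simeq U\times V$, and $H^1=0$ when $N\neq|\w|$.
\end{prp}

\begin{proof}
Let $q=Q(\vp)\in\F[\vp]$ and let $Y\vp=0$. Since $(qE)\vp=N\vp\,Q(\vp)$ and
$\Div(qE)=N\vp\,Q'(\vp)+|\w|\,Q(\vp)$, formula \eqref{eq:lie} gives
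\begin{equation}\label{eq:special}
L_{qE+Y}\pi_0=\bigl((N-|\w|)\,q-\Div Y\bigr)\,d\vp.
\end{equation}

(a) Let $\alpha\in Z^2$. Then $d\alpha\in C^2$, so $d\alpha=dg\we d\vp$ for
some $g\in\A$, by Lemma \ref{lma:forms}. Hence $\alpha=df+g\,d\vp$ for some
$f\in\A$. As $\A=\F\oplus V\oplus J$, we can write $f=c+v+X\vp$, with $c\in\F$,
$v\in V$ and $X$ a derivation. By \eqref{eq:lie},
\[
\alpha=dv+L_X\pi_0+(g+\Div X)\,d\vp.
\]
The last term lies in $U\,d\vp+B^2$, by \eqref{eq:split} and
\eqref{eq:special}.

(b) By \eqref{eq:lie}, the hypothesis reads $d(X\vp-v)=(u+\Div X)\,d\vp$. This
form lies in $C^1=\F[\vp]\,d\vp$. Integrating, we get
\[
X\vp-v=c+N\vp\,q,\qquad c\in\F,\quad q\in\F[\vp].
\]
Thus $c+v\in J$, which forces $c=v=0$. The derivation $Y=X-qE$ then satisfies
$Y\vp=0$, and \eqref{eq:special} gives
\[
u=(N-|\w|)\,q-\Div Y.
\]
By \eqref{eq:split}, all three terms vanish. If $N\neq|\w|$, then $q=0$, so
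$X\vp=0$ and $\Div X=0$. This says that $\widehat X\in C^2=d\vp\we d\A$, so $X$
is Hamiltonian.
\end{proof}

\subsection{The classification}

We can now prove Proposition \ref{prp:intro}, in the explicit form of
\cite[Proposition 3.3]{P}. By a \emph{family of constants} $\mathbf c$ we mean
elements $c^n_{l,i}$ and $\bar c^{\,n}_r$ of $\F$, indexed by $n\geq1$,
$l\geq0$, $i\in\E_\vp$ and $1\leq r<\mu$, of which finitely many are non-zero
for each $n$. Put
\[
\chi_n=\sum_{l,i}c^n_{l,i}\,\vp^lu_i,\qquad
\psi_n=\sum_r\bar c^{\,n}_r\,u_r,
\]
and
\begin{equation}\label{eq:normal}
\pi^{\mathbf c}=d\vp+\sum_{n\geq1}
\Bigl(\chi_n\,d\vp+d\psi_n+\sum_{j=1}^{n-1}\chi_j\,d\psi_{n-j}\Bigr)\nu^n.
\end{equation}
This is the formula of \cite{P}, where $df$ is written $\vec\nabla f$.

\begin{prp}\label{prp:main}
Let $\vp\in\F[x,y,z]$ be weight homogeneous with an isolated singularity.
\begin{enumerate}
\item[(a)] Each $\pi^{\mathbf c}$ is a formal deformation of $\PB_\vp$.
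\item[(b)] Every formal deformation of $\PB_\vp$ is equivalent to
$\pi^{\mathbf c}$ for some family of constants $\mathbf c$.
\item[(c)] If $\w(\vp)\neq|\w|$, this family is unique.
\item[(d)] The same statements hold for $m$-th order deformations, with
families whose constants vanish for $n>m$.
\end{enumerate}
\end{prp}

\begin{proof}
Set $\chi=1+\sum_{n\geq1}\chi_n\nu^n$ and $\psi=\vp+\sum_{n\geq1}\psi_n\nu^n$.
Then $\pi^{\mathbf c}=\chi\,d\psi$, and
\[
\pi^{\mathbf c}\we d\pi^{\mathbf c}=\chi\,d\psi\we d\chi\we d\psi=0.
\]
By \eqref{eq:jacobi}, this proves (a). By the independence in Lemma
\ref{lma:forms}, the families $\mathbf c$ correspond bijectively to the
sequences $a_n=(\chi_n,\psi_n)$ in $W=U\times V$. By \eqref{eq:normal},
$\pi^{\mathbf c}_n-\lambda(a_n)$ depends only on $a_1,\dots,a_{n-1}$.
Proposition \ref{prp:linear} supplies the remaining hypotheses of Proposition
\ref{prp:criterion}, which gives (b), (c) and (d).
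\end{proof}

\subsection{Extendibility and Casimirs}

The two consequences drawn in \cite[Corollaries 3.5 and 3.8]{P} follow at once.

\begin{cor}\label{cor:properties}
Every $m$-th order deformation of $\PB_\vp$ extends to a formal deformation.
Every formal deformation of $\PB_\vp$ has a Casimir congruent to $\vp$
modulo~$\nu$.
\end{cor}

\begin{proof}
The proof of Proposition \ref{prp:criterion} writes an $m$-th order deformation
as the reduction modulo $\nu^{m+1}$ of $\Phi^{-1}\cdot\pi^{\mathbf c}$, where
$\Phi=e^{\nu^mX_m}\cdots e^{\nu X_1}\in G_1$. This proves the first statement.
For the second, $\psi$ is a Casimir of $\chi\,d\psi$, so $\Phi^{-1}(\psi)$ is a
Casimir of $\Phi^{-1}\cdot\pi^{\mathbf c}$ for any $\Phi\in G_1$.
\end{proof}

\subsection{The singular surface $\{\vp=0\}$}

As $\vp$ is a Casimir, $\pi_0$ induces a Poisson bracket $\bar\pi_0$ on
$\A_\vp=\A/(\vp)$. The same tools give \cite[Proposition 3.9]{P}.

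\begin{prp}\label{prp:surface}
Let $W$ be the span of those $u_j$, $0\leq j<\mu$, which have weight $N-|\w|$.
The brackets $\chi\bar\pi_0$, with $\chi\in1+\nu W[[\nu]]$, are formal
deformations of $\bar\pi_0$, and every formal deformation of $\bar\pi_0$ is
equivalent to one of them. The same holds for $m$-th order deformations.
\end{prp}

\begin{proof}
The bracket $\chi\bar\pi_0$ is Poisson, being induced by $\chi\,d\vp$. By
Proposition \ref{prp:criterion}, it suffices to show that every skew-symmetric
biderivation $P$ of $\A_\vp$ lies in $W\bar\pi_0+B^2$, where $B^2$ now refers
to $\A_\vp$.

Lift the values of $P$ on the coordinates to obtain a $1$-form $\alpha$. Since
$\vp=0$ in $\A_\vp$, we have $d\vp\we\alpha=\vp\beta$ for some
$\beta\in\Omega^2$, and then $d\vp\we\beta=0$. Applying \eqref{eq:division}
twice gives $\beta=d\vp\we\gamma$ and $\alpha-\vp\gamma=g\,d\vp$. So
$P=g\bar\pi_0$. By \eqref{eq:split}, $g$ is congruent modulo $\vp$ to a
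combination of the $u_j$ plus a term $\Div Y$ with $Y\vp=0$. The derivations
$Y$ and $u_jE$ descend to $\A_\vp$, and \eqref{eq:lie} gives
\[
L_Y\bar\pi_0=-\Div(Y)\,\bar\pi_0,\qquad
L_{u_jE}\bar\pi_0=\bigl(N-|\w|-\w(u_j)\bigr)\,u_j\bar\pi_0,
\]
where $\w(u_j)$ is the weight of $u_j$. Hence $P\in W\bar\pi_0+B^2$.
\end{proof}

\section{Final remarks}\label{sec:final}

\begin{enumerate}
\item The three equalities of Lemma \ref{lma:forms} are known. In vector
notation, they are proved separately in \cite[Proposition 4.2, Corollary 3.8
and Proposition 4.7]{PC}, also from the Koszul and de Rham complexes. Our
division by $\vp$ is the argument of \cite[Lemma 4.4]{PC}, applied to an
arbitrary $3$-form. The third equality is the weight homogeneous case of the
theorem of E.~Brieskorn \cite{B} and M.~Sebastiani \cite{S} on the freeness of
the Brieskorn lattice. For another treatment of the cohomology when $N=|\w|$,
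by a spectral sequence, see P.~Etingof and V.~Ginzburg \cite{EG}. None of these
results is assumed above.

\item Normalizing order by order and lifting infinitesimal symmetries, as in
Proposition \ref{prp:criterion}, are standard methods of deformation theory;
see for instance \cite{GM}. The description of Poisson structures in dimension
three by integrable $1$-forms is classical. In that language, and for analytic
germs, D.~Cerveau and B.~Sc\'ardua \cite{CS} show under weaker hypotheses that
integrable deformations of $d\vp$ have the form $\chi\,d\psi$. Their theorem
concerns first integrals and does not normalize the pair $(\chi,\psi)$.

\item As observed in \cite{P}, the condition $N\neq|\w|$ is necessary for
uniqueness. If $N=|\w|$, then $L_E\pi_0=0$ by \eqref{eq:special}, and
$e^{\nu E}$ carries the normal form $(1+\nu\vp)\,\pi_0$ to the different normal
form $(1+\nu e^{N\nu}\vp)\,\pi_0$.
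\end{enumerate}

\end{document}
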